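\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\It}{\operatorname{It}}
\newcommand{\Pow}{\operatorname{Pow}}

\title[Arithmetic in piecewise affine groups]
{A short interpretation of the Arithmetic\\
in groups of piecewise affine permutations}
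\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Alt{\i}nel and
Muranov on interpreting the Arithmetic in the groups of Thompson, Higman,
and Stein. One construction covers all these groups, and it needs no
parameters. It rests on the fact that a piecewise affine map has only
finitely many repelling fixed points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tuna Alt{\i}nel and Alexey Muranov \cite{AM} proved that the Arithmetic
$(\N,+,\times)$ is interpretable with parameters in Thompson's groups $F$,
$T$, and $V$, in Higman's groups \cite{Higman}, and in the larger families
studied by Stein \cite{Stein}. The case of $F$ is due to Valery Bardakov
and Vladimir Tolstykh \cite{BT}. By a second construction, Alt{\i}nel and
Muranov dispensed with the parameters for $F$ and some of its relatives.
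Here we derive both results from one short argument, which removes the
parameters in every case.

These interpretations show that the elementary theories of the groups are
\emph{hereditarily undecidable}: no subtheory in the same signature is
decidable. In particular, they answer Sapir's question on the decidability
of the theory of $F$ (see \cite{BT}).

To define the groups, take a real number $r>0$, a subgroup
$\Lambda\ne\{1\}$ of the multiplicative group $\R^*_+$, and an additive
subgroup $A$ of $\R$ with $r\in A$ and $\Lambda A=A$. A permutation of
$[0,r)$ belongs to $\V(r,\Lambda,A)$ if $[0,r)$ can be cut into finitely
many intervals $[\xi,\eta)$, with $\xi,\eta\in A$, on each of which it has
the form $t\mapsto\lambda t+\mu$ with $\lambda\in\Lambda$ and $\mu\in A$.
The continuous elements form the subgroup $\F(r,\Lambda,A)$, and those
which are continuous on the circle $\R/r\Z$ form $\T(r,\Lambda,A)$. The
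triple $(1,\langle2\rangle,\Z[\frac12])$ gives $F$, $T$, and $V$. Higman's
groups are the groups $\V(r,\langle n\rangle,\Z[\frac1n])$ for integers
$r\ge1$ and $n\ge2$.

\begin{TheoremA}
Every group $G$ such that
\[
\F(r,\Lambda,A)\le G\le\V(r,\R^*_+,\R)
\]
interprets the Arithmetic with parameters.
\end{TheoremA}

\begin{TheoremB}
Every such group $G$ interprets the Arithmetic without parameters.
\end{TheoremB}

\begin{TheoremC}
Every such group $G$ has a hereditarily undecidable elementary theory.
\end{TheoremC}

These statements contain Theorems A, B, and C of \cite{AM}. There,
Theorems A and C assume that the continuous elements of $G$ form exactly
$\F(r,\Lambda,A)$, and Theorem B assumes that $G=\F(r,\Lambda,A)$ and that
$\Lambda$ is cyclic. To our knowledge, Theorem B is new for $V$ and for
Higman's groups. We prove Theorems A and B in
Section~\ref{sec:arithmetic}, using no outside result. Theorem C follows in
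Section~\ref{sec:undecidability} from the essential undecidability of
Robinson's arithmetic.

The proof of Theorem A in \cite{AM} follows \cite{BT} in finding a
definable copy of $\Z\wr\Z$. It shows that certain centralizers are cyclic
(see also \cite{BS}) and do not grow from $\F(r,\Lambda,A)$ to $G$, and
then recovers multiplication from addition and divisibility. The proof of
Theorem B there classifies the centralizers of pairs. Later work has gone
further for groups of homeomorphisms. Lasserre \cite{Lasserre} showed that
$F$ and $T$ are bi-interpretable with the ring of integers. Elliott and
Levine \cite{EL} gave a short interpretation in $F$ by equations with
parameters, which relies on known results about the centralizers, the
abelianization, and the commutator width of $F$. Koberda and de la Nuez
Gonz\'alez \cite{KN} start from Rubin's expressibility theorem. They
interpret the Arithmetic without parameters, and define exponentiation, in
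a wide class of groups of homeomorphisms of manifolds that includes $F$ and
$T$. We use none of these ingredients, and discontinuous elements need no
separate treatment.

The main idea is to use repelling fixed points as the addresses of a finite
memory. Fix an interval $J$ and two suitable elements $c,d$ supported in
it. A pair $(p,q)$ of elements of $G$ can look like $(c,d)$ in at most one
way for each repelling fixed point of $q$. Wherever it does, we read off
what two further elements do there. This lets a first-order formula
quantify over finite binary relations. A finite relation can record an
iteration, so powers become definable, and multiplication comes from the
identity $(x^m)^n=x^{mn}$.

Several steps adapt known ideas. Lemma~\ref{lem:charts} is a variant of the
fact that a piecewise affine map commuting with a bump is determined on it
by its initial slope; see \cite{BS}, \cite{KM}, and \cite[Lemma 4.1]{AM}.
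Coding finite sequences in order to express recursion goes back to G\"odel,
and is developed for groups in \cite{KMS}. Storing data on disjoint
supports, and identifying an element by its action on small supports, are
standard in the study of homeomorphism groups; compare \cite{KN}. The
removal of parameters is Dedekind's definition of the natural numbers as an
intersection of inductive sets. Our contribution is the coding of
Section~\ref{sec:relations} and the resulting route to the theorems.

\section{Generalities}

From now on $G$ is a group as in Theorem A, and $\F=\F(r,\Lambda,A)$.

\subsection{Permutations and piecewise affine maps}

Maps act on the right, and $f^g=g^{-1}fg$. The \emph{support} $\supp(f)$ is
the set of points moved by $f$. Permutations with disjoint supports
commute, and $\supp(f^g)=\supp(f)g$.

Given $t\in[0,r)$, each element of $G$ is affine and increasing on
$[t,t+\varepsilon)$ for small $\varepsilon>0$. In particular, if
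$tf\ne tg$, then the images of $[t,t+\varepsilon)$ under $f$ and $g$ are
disjoint for small $\varepsilon$.

\begin{definition}
A \emph{source} of $f\in G$ is a fixed point of $f$ at which the right-hand
slope of $f$ exceeds $1$.
\end{definition}

An affine piece contains at most one source, so \emph{every element of $G$
has finitely many sources}. By the chain rule for right-hand slopes, $g$
maps the sources of $f$ onto those of $f^g$.

\subsection{The groups under study}

\begin{definition}
A \emph{bump on $(\xi,\eta)$} is an element $b\in\F$ with support
$(\xi,\eta)$ such that $tb>t$ for all $t\in(\xi,\eta)$.
\end{definition}

Such a bump has infinite order, and $\xi$ is its only source. For
$t\in(\xi,\eta)$, the points $tb^n$ tend to $\eta$ as $n\to+\infty$ and to
$\xi$ as $n\to-\infty$, since $b$ has no fixed point in between.

\begin{lemma}\label{lem:bumps}
The set $A$ is dense in $\R$, and there is a bump on $(\xi,\eta)$ for all
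$\xi<\eta$ in $A\cap[0,r]$.
\end{lemma}

\begin{proof}
Take $\lambda>1$ in $\Lambda$. The group $A$ contains the arbitrarily small
numbers $r\lambda^{-n}$, so it is dense. Choose $\delta>0$ in $A$ with
$(1+\lambda)\delta<\eta-\xi$. Cut $[\xi,\eta)$ at $\xi+\delta$ and at
$\eta-\lambda\delta$. The continuous map which has slopes $\lambda$, $1$,
$\lambda^{-1}$ on the three pieces, and is the identity elsewhere, is the
required bump.
\end{proof}

\subsection{Theories and models}

Formulas are first-order formulas in the language of groups, and $0\in\N$.
An \emph{interpretation} of the Arithmetic in $G$ is a surjection
$\nu\colon B\to\N$, where $B\subset G^m$, such that $B$ and the preimages
of equality and of the graphs of $+$ and $\times$ are definable. It is
\emph{without parameters} if these four sets are definable without
parameters. A \emph{theory} is a consistent, deductively closed set of
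sentences. See \cite[Chapter 5]{Hodges} for background.

\section{Two lemmas}

Fix $0<\alpha<\gamma<\beta<r$ in $A$, a bump $c$ on $(\alpha,\beta)$, and a
bump $d$ on $(\gamma,\beta)$. Put $J=[\alpha,\beta)$, and write $f\equiv f'$
if $f$ and $f'$ agree on $J$. This relation is preserved by right
multiplication by any element, and by left multiplication by any element
that maps $J$ to itself.

\begin{definition}
A \emph{chart} for a pair $(p,q)\in G^2$ is an element $g\in G$ such that
\[
gp\equiv cg\qquad\text{and}\qquad gq\equiv dg.
\]
\end{definition}

\begin{lemma}\label{lem:charts}
Up to $\equiv$, a pair $(p,q)$ has at most as many charts as $q$ has
sources.
\end{lemma}

\begin{proof}
If $g$ is a chart, then $gqg^{-1}\equiv d$. So $\gamma$ is a source of
$gqg^{-1}$, and $\gamma g$ is a source of $q$. It remains to show that two
charts $g,g'$ with $\gamma g=\gamma g'$ agree on $J$.

Let $X=\{\,t\in J\mid tg=tg'\,\}$. For $t\in J$ we have $tcg=tgp$ and
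$tcg'=tg'p$, so $t\in X$ if and only if $tc\in X$. Hence $X$ contains the
points $\gamma c^{-n}$, which decrease to $\alpha$. On some interval
$[\alpha,\alpha+\varepsilon)\subset J$ both $g$ and $g'$ are affine. They
agree at infinitely many of its points, hence on all of it. The images of
this interval under the powers of $c$ cover $J$, so $X=J$.
\end{proof}

Put
\[
N=\{\,f\in G\mid f\equiv1\,\},\qquad
H=\{\,h\in G\mid\supp(h)\subset J\,\}.
\]

\begin{lemma}\label{lem:window}
We have $N=C_G(c,d)$ and $H=C_G(N)$. Thus $H$ and the relation $\equiv$ are
definable with the parameters $c,d$.
\end{lemma}

\begin{proof}
Elements of $N$ commute with elements of $H$, among them $c$ and $d$,
because their supports are disjoint.

If $f$ commutes with $c$ and $d$, then $f$ and $1$ are both charts for
$(c,d)$. As $d$ has a single source, $f\equiv1$ by Lemma~\ref{lem:charts}.

If $h\notin H$, then $h$ moves some point $t\notin J$. For small
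$\varepsilon$, the interval $[t,t+\varepsilon)$ is disjoint from $J$ and
from its own image under $h$. A bump supported in it lies in $N$ and does
not commute with $h$.

Finally, $f\equiv f'$ if and only if $f'f^{-1}\in N$.
\end{proof}

\section{Definable finite relations}\label{sec:relations}

Let $K$ be the set of elements of $G$ whose support lies in a compact
subinterval of $(0,r)$. We do not need $K$ to be definable.

For $w=(p,q,h_1,h_2,k)\in G^5$, let $R_w\subset G^2$ be the set of pairs
$(e_1^k,e_2^k)$ such that $e_1,e_2\in H$ and some chart $g$ for $(p,q)$
satisfies
\begin{equation}\label{eq:read}
gh_1\equiv e_1g\qquad\text{and}\qquad gh_2\equiv e_2g.
\end{equation}
By Lemma~\ref{lem:window}, the condition $(u,v)\in R_w$ is expressed by one
formula in $u,v,w$ with the parameters $c,d$.

\begin{proposition}\label{prop:coding}
Every set $R_w$ is finite, and every finite subset of $K^2$ is of the form
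$R_w$.
\end{proposition}

\begin{proof}
An element $e_i\in H$ satisfying \eqref{eq:read} depends only on $h_i$ and
the restriction of $g$ to $J$. Indeed, for $t\in J$, the point $te_i$ is
the unique point of $J$ which $g$ sends to $tgh_i$. By
Lemma~\ref{lem:charts}, therefore,
\begin{equation}\label{eq:count}
|R_w|\le\text{the number of sources of }q.
\end{equation}

Now let $(u_1,v_1),\dots,(u_n,v_n)$ be distinct pairs in $K^2$. Take bumps
$b_1$ on $(0,\gamma)$ and $b_2$ on $(\gamma,r)$. The powers of
$b_1b_2^{-1}$ contract every compact subinterval of $(0,r)$ towards
$\gamma$, and so eventually into $J$. Hence there is $k\in\F$ such that
$u_j=e_j^k$ and $v_j=f_j^k$ with $e_j,f_j\in H$ for all $j$.

Let $a$ be a power of a bump on $(0,r)$ such that $\alpha a\ge\beta$. The
intervals $Ja,\dots,Ja^n$ are pairwise disjoint. Put
\[
p=\prod_{j=1}^n c^{a^j},\qquad
q=\prod_{j=1}^n d^{a^j},\qquad
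h_1=\prod_{j=1}^n e_j^{a^j},\qquad
h_2=\prod_{j=1}^n f_j^{a^j}.
\]
On $Ja^j$, each product agrees with its $j$-th factor. So $a^j$ is a chart
for $(p,q)$, with $a^jh_1\equiv e_ja^j$ and $a^jh_2\equiv f_ja^j$. Thus
$R_w$ contains the $n$ given pairs. Since $q$ has exactly $n$ sources,
\eqref{eq:count} shows that it contains no others.
\end{proof}

\section{Interpretations of the Arithmetic}\label{sec:arithmetic}

The interpretations will be built from the relation
\[
E=\{\,(x,x',x^n,x'^n)\mid x,x'\in G,\ n\in\N\,\}.
\]

\begin{proposition}\label{prop:powers}
The relation $E$ is definable with the parameters $c,d$.
\end{proposition}

\begin{proof}
We iterate conjugation by $x$, using the powers of $c$ as a counter. Let
$\It(x,u,e,e')$ be the formula saying that, for some $w$,
\begin{quote}
$(1,e)\in R_w$, and $(sc,v^x)\in R_w$ for every $(s,v)\in R_w$ other than
$(u,e')$.
\end{quote}
It has the following two properties.
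\begin{enumerate}
\item If $\It(x,u,e,e')$ holds, then $(u,e')=(c^n,e^{x^n})$ for some
$n\in\N$. Otherwise the finite set $R_w$ would contain all the pairs
$(c^n,e^{x^n})$, and these are distinct.
\item If $e^{x^i}\in K$ for $0\le i\le n$, then $\It(x,c^n,e,e^{x^n})$
holds. Indeed, Proposition~\ref{prop:coding} provides $w$ with
$R_w=\{\,(c^i,e^{x^i})\mid 0\le i\le n\,\}$.
\end{enumerate}
Let $\Pow(x,u,y)$ be the formula
\[
\It(x,u,1,1)\wedge(\forall e,e')\bigl(\It(x,u,e,e')\rightarrow e'=e^y\bigr).
\]
We claim that it holds exactly when $(u,y)=(c^n,x^n)$ for some $n\in\N$.

By (1) and (2), the first conjunct says that $u=c^n$ for some $n\in\N$, and
this $n$ is unique. If $y=x^n$, the second conjunct holds by (1). If
$y\ne x^n$, choose $t$ with $ty\ne tx^n$. Take $\varepsilon>0$ so small
that $x,\dots,x^n$ are affine on $[t,t+\varepsilon)$, and that the images
of this interval under $y$ and $x^n$ are disjoint. Let $e$ be a bump on
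$(\xi,\eta)$, where $t<\xi<\eta<t+\varepsilon$. Then $e^{x^i}\in K$ for
$0\le i\le n$, so $\It(x,u,e,e^{x^n})$ holds by (2). But $e^{x^n}\ne e^y$,
since their supports are disjoint and nonempty. So the second conjunct
fails, and the claim is proved.

Consequently $E(x,x',y,y')$ is equivalent to
$(\exists u)\bigl(\Pow(x,u,y)\wedge\Pow(x',u,y')\bigr)$.
\end{proof}

\begin{lemma}\label{lem:arithmetic}
The map $\nu\colon(x,x^n)\mapsto n$, defined on
\[
B=\{\,(x,x^n)\mid x\in G\text{ of infinite order},\ n\in\N\,\},
\]
is an interpretation of the Arithmetic in $G$. It needs no parameters
beyond those used to define $E$.
\end{lemma}

\begin{proof}
The map is onto because $c$ has infinite order. An element $x$ has infinite
order if and only if $x^{-1}$ is not a nonnegative power of $x$. So $B$ is
defined by
\[
E(x,x,y,y)\wedge\neg E(x,x,x^{-1},x^{-1}).
\]
On $B$, the equality $\nu(x,y)=\nu(x',y')$ is equivalent to $E(x,x',y,y')$.

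Let $(x_1,y_1)$, $(x_2,y_2)$, and $(x,z)$ lie in $B$, with
$\nu(x_1,y_1)=m$ and $\nu(x_2,y_2)=n$. The conditions $E(x,x_1,z_1,y_1)$
and $E(x,x_2,z_2,y_2)$ define the elements $z_1=x^m$ and $z_2=x^n$. Then
\begin{align*}
\nu(x,z)=m+n&\iff z=z_1z_2,\\
\nu(x,z)=mn&\iff E(x,z_1,z_2,z),
\end{align*}
because the last condition says that $z=z_1^n$.
\end{proof}

Proposition~\ref{prop:powers} and Lemma~\ref{lem:arithmetic} prove
Theorem~A. The next lemma turns this into Theorem~B.

\begin{lemma}\label{lem:parameters}
The relation $E$ is definable without parameters.
\end{lemma}

\begin{proof}
In the formula of Proposition~\ref{prop:powers}, replace the parameters
$(c,d)$ by a pair of variables $\bar z$. For $\bar z\in G^2$ and
$x,x'\in G$, let $Y_{\bar z}(x,x')$ be the set of pairs $(y,y')$ satisfying
the resulting formula. Call this set \emph{inductive} if it contains
$(1,1)$ and is closed under $(y,y')\mapsto(yx,y'x')$. This is a first-order
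condition on $\bar z,x,x'$.

Every inductive set contains all the pairs $(x^n,x'^n)$, and
$Y_{(c,d)}(x,x')$ is an inductive set containing nothing else. Hence
$E(x,x',y,y')$ is equivalent to
\[
(\forall\bar z)\bigl(Y_{\bar z}(x,x')\text{ is inductive}
\rightarrow(y,y')\in Y_{\bar z}(x,x')\bigr),
\]
which has no parameters.
\end{proof}

Note that the formulas obtained do not depend on $G$, $r$, $\Lambda$, or
$A$.

\section{Undecidability}\label{sec:undecidability}

Since no parameters remain, Tarski's classical argument \cite[Part I]{TMR}
applies directly. We recall it for completeness.

\begin{theorem}[Mostowski, Robinson, Tarski
{\cite[Part II, Theorem 9]{TMR}}]\label{thm:Q}
There is a sentence $\theta$ true in $(\N,0,S,+,\times)$, where $S$ is the
successor function, such that every theory of this signature containing
$\theta$ is undecidable.
\end{theorem}

\begin{proof}[Proof of Theorem C]
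Zero and the successor are definable in $(\N,+,\times)$, so Theorem B gives
formulas without parameters that interpret $(\N,0,S,+,\times)$ in $G$. Let
$\tau$ be the sentence saying that these formulas define a nonempty set, an
equivalence relation on it, and operations on the quotient. In each model
$L$ of $\tau$ they define a structure $L^*$, and $G^*\cong\N$. Substituting
them into an arithmetical sentence $\phi$ produces, computably, a sentence
$\phi^*$ such that $L\models\phi^*$ if and only if $L^*\models\phi$.

Let $\Sigma\subset\Th(G)$ be a theory, and put
\[
U=\{\,\phi\mid(\tau\wedge\theta^*\rightarrow\phi^*)\in\Sigma\,\}.
\]
This is the set of sentences true in $L^*$ for every model $L$ of
$\Sigma\cup\{\tau,\theta^*\}$, and $G$ is one such model. So $U$ is a theory
containing $\theta$, and it is undecidable by Theorem~\ref{thm:Q}. A
decision procedure for $\Sigma$ would give one for $U$. Therefore $\Sigma$
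is undecidable.
\end{proof}

\section{An open question}

The method depends on the hypothesis $\Lambda\ne\{1\}$, since an interval
exchange has no sources. We do not know the answer to the following.

\begin{question}
Does $\V(r,\{1\},A)$ interpret the Arithmetic for every dense subgroup $A$
of $\R$ containing $r$?
\end{question}

\end{document}
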